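\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\title[Attractors for three-dimensional flows]{A short proof of the existence of attractors for three-dimensional flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37D30; Secondary: 37C70, 37C20}
\keywords{Singular-hyperbolic attractor, sink, wandering set, three-dimensional flow.}

\begin{document}
\maketitle

\section{Introduction}

\noindent
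Araujo's theorem \cite{A} describes the typical orbits of a $C^1$ generic surface diffeomorphism with finitely many sinks: Lebesgue almost all of them converge to one of finitely many hyperbolic attractors. Arbieto, Morales and Santiago \cite{AMS} carried this over to nonsingular three-dimensional flows. When singularities are present, the geometric Lorenz attractor forces one to allow singular-hyperbolic attractors too, and in this form the result was obtained by Morales \cite{Mo}.

His proof rests on a theorem of Crovisier and Yang \cite{CY}, which turns a dominated splitting of the linear Poincar\'e flow into one of the tangent flow. That theorem is a long work in itself. It rebuilds the Ma\~n\'e--Pujals--Sambarino theory, Markov boxes included, for fibered flows over a blow-up of the manifold. Morales also uses Theorem C of Gan and Yang \cite{GY}, and results on the persistence and the volume of attractors. The preprint \cite{ARS} takes another route, adapting the angle estimates of \cite{MPP} to dissipative saddles.

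We give a proof that needs none of these results. It comes from one observation. For the singularities that matter, the strong stable manifold consists, apart from the singularity, of wandering points. An orbit passing close to the singularity therefore leaves with a wandering rectangle beside it, and the iterates of this rectangle sweep out a finite volume. This is the summability required by the Denjoy--Schwartz argument, so no Markov boxes are needed. We now fix the terminology.

Throughout, $M$ is a closed connected Riemannian three-manifold with normalized volume $\Leb$. A \emph{flow} is a $C^1$ vector field $X$ on $M$, with time-$t$ map $X_t$. Convergence of flows is in the $C^1$ topology, and a property is \emph{generic} if it holds on a residual set. A \emph{critical orbit} is a singularity or a periodic orbit, and a \emph{sink} is a hyperbolic attracting critical orbit. The \emph{index} of a hyperbolic singularity is the dimension of its stable manifold. A \emph{class} is a chain recurrence class; it is \emph{nontrivial} if it is not a critical orbit.

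An \emph{attractor} is a transitive compact set of the form $\bigcap_{t\ge0}X_t(U)$, where $U$ is a trapping neighborhood of it. Its \emph{basin} is the open set of points whose $\omega$-limit set it contains. Hyperbolic sets are defined as usual, so a sink is a hyperbolic attractor. A compact invariant set is \emph{partially hyperbolic} if it has a continuous invariant splitting $E\oplus F$, with $\dim E=1$, such that
$$
\|DX_t|E_x\|\le Ke^{-\lambda t},\qquad \|DX_t|E_x\|\,\|(DX_t|F_x)^{-1}\|\le Ke^{-\lambda t}\qquad(t\ge0)
$$
for some $K,\lambda>0$. It is \emph{singular-hyperbolic} if, in addition, its singularities are hyperbolic and $|\det DX_t|F_x|\ge K^{-1}e^{\lambda t}$ for $t\geq0$.

\begin{thmA}[Morales]
If a $C^1$ generic three-dimensional flow has only finitely many sinks, then it has finitely many attractors, each hyperbolic or singular-hyperbolic, whose basins cover Lebesgue almost all of $M$.
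\end{thmA}

\begin{corollary}
A $C^1$ generic three-dimensional flow has at least one hyperbolic or singular-hyperbolic attractor.
\end{corollary}

The main step is a statement about smooth flows. For a line $L\subset T_xM$ put $N_L=T_xM/L\cong L^\perp$. The derivative $DX_t$ acts on lines and induces maps $P_t:N_L\to N_{DX_tL}$, the \emph{extended linear Poincar\'e flow} of \cite{LGW}. An invariant set of lines is \emph{$T$-dominated} if over it $N$ is the sum of two invariant line fields $N^s,N^u$ with
$$
\|P_t|N^s_L\|\le\tfrac12\|P_t|N^u_L\|\qquad\text{for all $L$ and all }t\ge T.
$$
A line is $T$-dominated if its orbit is. A regular point $x$ is identified with the line $\RR X(x)$. For an invariant set $\Lambda\subset M$, let $\widehat\Lambda$ be the closure of the set of lines of its regular points. We call $\Lambda$ \emph{$T$-dominated} if $\widehat\Lambda$ is, and \emph{dominated} if this holds for some $T$.

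Suppose that a singularity $\sigma$ has real eigenvalues $\lambda_s<\lambda_c<0<\lambda_u$. We write $E^{ss},E^c,E^u$ for the eigenspaces, $E^{cu}=E^c\oplus E^u$, and $W^{ss}(\sigma)$ for the strong stable curve. Such a singularity is \emph{admissible} if $W^{ss}(\sigma)$ meets the class of $\sigma$ only at $\sigma$.

\begin{thmB}
Let $Y$ be a $C^\infty$ three-dimensional flow whose critical orbits are hyperbolic, and let $C$ be a dominated class of $Y$ containing a singularity. Suppose that each singularity in $C$ is admissible and has a smooth chart in which $Y$ is linear. Then $C$ is partially hyperbolic.
\end{thmB}

As a statement, Theorem B is essentially a special case of \cite[Theorem A$'$]{CY}. What is new is its proof, in Section 2. The distortion argument there is that of Denjoy and Schwartz \cite{Sz}. Comparing lengths with areas at well-chosen times is an idea of Pujals and Sambarino \cite{PS}, and the rescaling by the speed of the flow is due to Liao \cite{L}.

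Section 3 deduces Theorem A, without any spectral decomposition. The focus on dissipative orbits comes from \cite{A,AMS}, and the passage from smooth to generic flows follows \cite{BGY}. Besides the standard $C^1$ perturbation lemmas and their generic consequences, we quote two results that the earlier proofs also use. One is the theorem of Arroyo and Rodriguez Hertz on sets \emph{without} singularities (Theorem \ref{arh} and its generic form (G3)). The other is the criterion of Morales and Pacifico for a set \emph{already known} to be singular-hyperbolic to be an attractor (G4).

\section{Proof of Theorem B}

\noindent
We use the following standard facts.
\begin{enumerate}
\item[(D1)] On a dominated orbit, $N^s$ is the line that grows slowest in the future and $N^u$ the one that grows slowest in the past. So the splitting is unique. If $X^k\to X$, $L_k\to L$, and $L_k$ is $T$-dominated for $X^k$, then $L$ is $T$-dominated for $X$ and the splittings converge.
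\item[(D2)] If a compact invariant set of lines is dominated for $X$, then so is every invariant set of lines of a nearby flow lying in a small neighborhood of it.
\item[(E)] If a continuous subadditive cocycle over a compact invariant set has negative growth rate for every ergodic measure, then its growth rate is uniformly negative \cite{Sc}.
\end{enumerate}
An ergodic measure is \emph{regular} if it is not carried by a singularity. On a dominated set, such a measure $\mu$ has Lyapunov exponent $0$ along the flow and exponents $\chi^s(\mu)<\chi^u(\mu)$ on $N^s$ and $N^u$.

The first lemma is well known; compare \cite{LGW}.

\begin{lemma}\label{cone}
Let $\sigma$ be a singularity of $X$ with eigenvalues $\lambda_s<\lambda_c<0<\lambda_u$, and let $B$ be a small ball around it. Let $X^k\to X$ and $v_k\to\sigma$, and suppose that the lines $\RR X^k(v_k)$ converge to a line not contained in $E^{cu}$. Then, for large $k$, the backward $X^k$-orbit of $v_k$ leaves $B$. The first exit points accumulate only on $W^{ss}_{loc}(\sigma)\cap\partial B$, on the side given by the sign of the $E^{ss}$-coordinate of $v_k$.
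\end{lemma}

\begin{proof}
Take coordinates $(x_s,x_c,x_u)$, centered at the singularity of $X^k$, in which $DX(\sigma)$ is diagonal. Since $X^k(v_k)=DX(\sigma)v_k+o(|v_k|)$, the lines $\RR v_k$ also converge to a line not contained in $E^{cu}$. So, after flowing backwards for a fixed time, $v_k$ lies in the cone $x_c^2+x_u^2\le x_s^2$. Inside $B$ the backward flow preserves each half of this cone and increases $|x_s|$ exponentially. Hence the orbit leaves $B$ through the same half, after a time tending to infinity. A limit of exit points has its whole forward orbit in $B$ and in the cone, so it belongs to $W^{ss}_{loc}(\sigma)$.
\end{proof}

Note also that the set of all lines in $E^{cu}$ is dominated, with
\begin{equation}\label{atsing}
N^s_L=(E^{ss}\oplus L)/L,\qquad N^u_L=E^{cu}/L .
\end{equation}
Indeed, $P_t$ grows like $e^{\lambda_st}$ on the first and at least like $e^{\lambda_ct}$ on the second.

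\begin{lemma}\label{criterion}
Let $C$ be a dominated class of $X$ whose singularities are admissible. Then the lines of $\widehat C$ over a singularity lie in $E^{cu}$. If $\chi^s(\mu)<0$ for every regular ergodic measure $\mu$ on $C$, then $C$ is partially hyperbolic.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{cone}. Put $F_x=\RR X(x)\oplus N^u_x$ at regular points and $F_\sigma=E^{cu}$ at singularities. By (D1) and \eqref{atsing}, $F$ is a continuous invariant plane field on $C$.

For a regular ergodic measure, the exponent on $TM/F$ is $\chi^s$ and the exponents on $F$ are $0,\chi^u$. At a singularity they are $\lambda_s$ and $\lambda_c,\lambda_u$. In both cases the first is negative and smaller than the other two. By (E), the quotient $TM/F$ is uniformly contracted and uniformly dominated by $F$. The graph transform then gives a continuous invariant complement $E$ of $F$ with the same estimates.
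\end{proof}

The next lemma is the distortion estimate. We use the maximum norm on $\RR^2$. Let $g_0,\dots,g_{n-1}$ be local diffeomorphisms fixing the origin, such that
\begin{equation}\label{hyp}
\begin{gathered}
g_k^{\pm1}\text{ are defined on }\{|v|\le 1/K\}\text{ and have $C^2$ norms at most }K,\\
Dg_k(0)=\operatorname{diag}(\alpha_k,\beta_k),\qquad 0<2\alpha_k\le\beta_k .
\end{gathered}
\end{equation}
Put $G_k=g_{k-1}\circ\dots\circ g_0$, $a_k=\alpha_0\cdots\alpha_{k-1}$ and $b_k=\beta_0\cdots\beta_{k-1}$, with $a_0=b_0=1$. For $r>0$ let $R(r)=[r,2r]\times[-3r,3r]$.

\begin{lemma}\label{planar}
Let $c>0$ be small enough in terms of $K$. If $0<h\le r$ and $\sum_{k=0}^n(ra_k+hb_k)\le c$, then there is a compact set $Q\subset R(r)$ such that
$$
\sum_{k=0}^n|G_k(v)|\le 8c\quad(v\in Q),\qquad \area(G_n(Q))\ge ra_n\cdot hb_n .
$$
\end{lemma}

\begin{proof}
The constants in $O(\cdot)$ depend only on $K$. Let $Q$ be the set of $v\in R(r)$ such that $|G_k(v)|\le 8ra_k+2hb_k$ for $0\le k\le n$. The first inequality is then clear.

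If a small vector $(\xi,\eta)$ lies in the cone $|\eta|\le|\xi|$, then its preimage
$$
g_k^{-1}(\xi,\eta)=(\xi/\alpha_k,\eta/\beta_k)+O(\xi^2)
$$
lies in the same cone, and has first coordinate $(\xi/\alpha_k)(1+O(|\xi|))$. For $\theta\in[0,4r]$ put $u_n=(\theta a_n,0)$ and $u_k=g_k^{-1}(u_{k+1})$. By descending induction, $u_k$ lies in the cone and its first coordinate is
$$
\theta a_k\prod_{k<j\le n}\bigl(1+O(|u_j|)\bigr)\in[\theta a_k/2,\,2\theta a_k],
$$
because $\sum_{j>k}|u_j|\le 8\sum_j ra_j\le8c$. As $\theta$ runs over $[0,4r]$, the first coordinate of $u_0$ thus covers $[r,2r]$. So each $\xi\in[r,2r]$ is the first coordinate of a point $u$ in the cone with $|G_k(u)|\le 8ra_k$ for all $k\le n$.

Next, $\|Dg_k(v)\|\le\beta_k(1+O(|v|))$. If $|v-u|\le h$, the mean value theorem gives, by induction,
$$
|G_k(v)-G_k(u)|\le hb_k\prod_{j<k}\bigl(1+O(ra_j+hb_j)\bigr)\le 2hb_k .
$$
Hence $Q$ contains a vertical segment of length $2h$ over each $\xi\in[r,2r]$, and $\area(Q)\ge2rh$. On $Q$ the map $G_n$ is injective, with Jacobian
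$$
a_nb_n\prod_{k<n}\bigl(1+O(|G_k(v)|)\bigr)\ge a_nb_n/2 .\qedhere
$$
\end{proof}

From now on $Y$ and $C$ are as in Theorem B. Near each singularity of $C$ we have a chart $[-3,3]^3$ in which $Y=(\lambda_sx_s,\lambda_cx_c,\lambda_ux_u)$. We take a metric that is Euclidean in these charts, and multiply $Y$ by a constant so that $C$ is $1$-dominated. Neither change affects the theorem. For a regular point $p\in C$ put
$$
\alpha(p)=\frac{|Y(p)|}{|Y(Y_1p)|}\,\|P_1|N^s_p\|,\qquad a_n(p)=\prod_{k=0}^{n-1}\alpha(Y_kp).
$$
The function $\alpha$ extends continuously to $\widehat C$, as $\|P_1|N^s_L\|/\|DY_1|L\|$. Over a singularity it is at most $e^{\lambda_s-\lambda_c}<1$, by Lemma \ref{criterion} and \eqref{atsing}. So there are $\rho\in(\frac12,1)$ and $c_0>0$ such that
\begin{equation}\label{far}
\alpha(p)\ge\rho\quad\Longrightarrow\quad|Y(Y_1p)|\ge c_0 .
\end{equation}

Here is the key result.

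\begin{proposition}\label{key}
If $x\in C$, $\omega(x)$ contains a singularity $\sigma$, and $x\notin W^s(\sigma)$, then $\sum_na_n(x)<\infty$.
\end{proposition}

\begin{proof}
Moving $x$ along its orbit changes $a_n(x)$ by a factor bounded independently of $n$. It is therefore enough to find one point $z$ of the orbit with $\sum_na_n(z)<\infty$.

\smallskip
\emph{Step 1: sectional maps.} For a regular point $p\in C$ and unit vectors $n^s,n^u$ spanning $N^s_p,N^u_p$, let
$$
\phi_p(\xi,\eta)=\exp_p\bigl(|Y(p)|(\xi n^s+\eta n^u)\bigr).
$$
Along an orbit we orient $n^s$ and $n^u$ by means of $P_1$. The holonomy $g_p$ and the flight time $\tau_p$ are defined near the origin by
$$
Y_{\tau_p(v)}(\phi_p(v))=\phi_{Y_1p}(g_p(v)),\qquad\tau_p(0)=1 .
$$
There is $K$, independent of $p$, such that $g_p$ satisfies \eqref{hyp} with first multiplier $\alpha(p)$, and $|\tau_p(v)-1|\le K|v|$. To see this, use the charts $v\mapsto\exp_p(|Y(p)|v)$. In them $Y$ has norm one at the origin and has uniformly bounded first and second derivatives. The map $Y_1$ and its inverse have uniformly bounded $C^2$ norms, because $|Y(Y_1p)|/|Y(p)|$ is bounded above and below. The angle between $N^s$ and $N^u$ is bounded below. So the implicit function theorem applies with uniform constants (compare \cite[\S2.2]{GY}).

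Fix $c>0$ so small that Lemma \ref{planar} holds, that $8Kc\le\frac12$, and that the squares $\phi_p(\{|v|\le8c\})$ are bases of uniform flow boxes. Then there is $\kappa>0$ such that, for every compact $D\subset\{|v|\le8c\}$,
\begin{equation}\label{box}
|Y(p)|\ge c_0\quad\Longrightarrow\quad\Leb\bigl(Y_{[0,1/2]}(\phi_p(D))\bigr)\ge\kappa\area(D).
\end{equation}

\smallskip
\emph{Step 2: a wandering rectangle.} Work in the chart at $\sigma$, and let $J=[1,2]\times\{0\}\times\{0\}\subset W^{ss}(\sigma)$. A chain recurrent point of $J$ would belong to $C$, which admissibility excludes. So the points of $J$ are wandering. Let $W$ be a finite union of wandering open sets covering $J$, and put $W_m=Y_{[m-2,m+2]}(W)$ for $m\in\mathbb N$. Each point of $M$ lies in a uniformly bounded number of the sets $W_m$. Hence
\begin{equation}\label{tail}
\varepsilon(t):=\sum_{m\ge t}\Leb(W_m)\longrightarrow0\qquad(t\to\infty).
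\end{equation}

Take points $y_j\to\sigma$ on the orbit of $x$. They are not in the plane $x_u=0$, so they reach $|x_u|=1$ after times $t_j\to\infty$, at points $z_j$. We may assume that $z_j\to q=(0,0,\pm1)$, so that $q\in C$. Along the backward orbit of $q$, the normal plane is the $(x_s,x_c)$-plane and $P_t=\operatorname{diag}(e^{\lambda_st},e^{\lambda_ct})$. By (D1), $N^u_q$ is the $x_c$-axis. Therefore, at $z_j$, the $x_s$-component of $n^u$ tends to $0$, while the $x_s$-component $\nu_j$ of $n^s$ stays away from $0$. We choose $n^s$ so that $\nu_j>0$.

Define $r_j$ by $|Y(z_j)|\nu_jr_j=e^{\lambda_st_j}$. Thus $r_j$ is comparable to $e^{\lambda_st_j}$. Since the flow is linear and $\lambda_s<\lambda_c<\lambda_u$,
$$
Y_{-t_j}\bigl(\phi_{z_j}(\xi,\eta)\bigr)=(\xi/r_j,0,0)+o(1)\qquad\text{uniformly for }(\xi,\eta)\in R(r_j).
$$
The orbit segments involved stay in the chart, because each coordinate is monotone. So, for large $j$,
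\begin{equation}\label{rect}
\phi_{z_j}(R(r_j))\subset Y_{t_j}(W).
\end{equation}

Put
$$
c_1=\frac{c}{2(1+K)},\qquad\delta=\min\Bigl\{\frac c2\Bigl(1-\frac1{2\rho}\Bigr),\ \frac{(1-\rho)c_1}4\Bigr\}.
$$
Fix $j$ so large that \eqref{rect} holds, $r_j\le\delta$, and $\varepsilon(t_j)\le2\kappa\delta^2$. We drop the index $j$, and use the notation of Lemma \ref{planar} for the maps $g_k=g_{Y_kz}$. In particular $a_k=a_k(z)$.

\smallskip
\emph{Step 3: records.} Call $n\ge0$ a \emph{record} if $a_k\rho^{-k}\le a_n\rho^{-n}$ for all $k\le n$. If $n$ is the last record not exceeding $k$, then $a_k\le\rho^{k-n}a_n$. Hence, for every $m$,
\begin{equation}\label{records}
\sum_{k\le m}a_k\le\frac1{1-\rho}\sum_{\substack{n\le m\\ n\text{ record}}}a_n .
\end{equation}
If $n$ is a record and $k\le n$, domination gives $b_n/b_k\ge2^{n-k}a_n/a_k\ge(2\rho)^{n-k}$. So
\begin{equation}\label{geom}
\delta\sum_{k\le n}b_k/b_n\le c/2 .
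\end{equation}
Finally, a record $n\ge1$ satisfies $\alpha_{n-1}\ge\rho$, and thus $|Y(Y_nz)|\ge c_0$ by \eqref{far}.

\smallskip
\emph{Step 4: the estimate.} We show by induction that $r\sum_{k\le m}a_k\le c_1$ for every $m$. This holds for $m=0$. If it holds for $m-1$, then $a_m\le Ka_{m-1}$ gives $r\sum_{k\le m}a_k\le c/2$. Let $n\le m$ be a record.

If $rb_n\le\delta$, domination gives $ra_n\le2^{-n}\delta$.

If $rb_n>\delta$, then $n\ge1$ and $h=\delta/b_n<r$. By \eqref{geom}, Lemma \ref{planar} applies. It gives $Q\subset R(r)$ with $\area(G_n(Q))\ge\delta ra_n$. The total flight time from $\phi_z(Q)$ to $\phi_{Y_nz}(G_n(Q))$ differs from $n$ by at most $8Kc\le\frac12$. By \eqref{rect},
$$
Y_{[0,1/2]}\bigl(\phi_{Y_nz}(G_n(Q))\bigr)\subset Y_{[t+n-1,\,t+n+1]}(W)\subset W_{\lceil t\rceil+n}.
$$
So \eqref{box} yields $\kappa\delta\,ra_n\le\Leb(W_{\lceil t\rceil+n})$.

Adding the two cases, and using \eqref{tail} and \eqref{records}, we get
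$$
r\sum_{k\le m}a_k\le\frac1{1-\rho}\Bigl(2\delta+\frac{\varepsilon(t)}{\kappa\delta}\Bigr)\le\frac{4\delta}{1-\rho}\le c_1 .\qedhere
$$
\end{proof}

For measures that stay away from the singularities we quote the following.

\begin{theorem}[{\cite[Theorem B]{ARH}}]\label{arh}
Let $\Lambda$ be a dominated compact invariant set, without singularities, of a $C^2$ three-dimensional flow. If all periodic orbits in $\Lambda$ are hyperbolic saddles, then $\Lambda$ is the union of a hyperbolic set of saddle type and finitely many normally hyperbolic tori carrying irrational flows.
\end{theorem}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{criterion}, it suffices to show that $\chi^s(\mu)<0$ for each regular ergodic measure $\mu$ on $C$.

Sinks, sources and normally hyperbolic irrational tori attract or repel their neighborhoods, so each of them is a whole class. Hence $C$ contains none. If $\supp\mu$ has no singularity, Theorem \ref{arh} shows that it is hyperbolic of saddle type, and $\chi^s(\mu)<0$.

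If $\supp\mu$ contains a singularity, Proposition \ref{key} applies to $\mu$-almost every $x$. So $S(x)=\sum_{n\ge0}a_n(x)$ is finite almost everywhere. From $S(x)=1+\alpha(x)S(Y_1x)$ and $S\ge1$ we obtain
$$
a_n(x)=\frac{S(x)}{S(Y_nx)}\prod_{k<n}\Bigl(1-\frac1{S(Y_kx)}\Bigr)\le S(x)\exp\Bigl(-\sum_{k<n}\frac1{S(Y_kx)}\Bigr).
$$
The exponent along the flow is zero, so $\int\log\alpha\,d\mu=\chi^s(\mu)$. Birkhoff's theorem now gives $\chi^s(\mu)\le-\int S^{-1}d\mu<0$.
\end{proof}

\section{Proof of Theorem A}

\noindent
We call a class of $X$ \emph{dissipative} if it carries an invariant probability $\mu$ with $\int\dv X\,d\mu\le0$. One can then take $\mu$ ergodic. This inequality and chain transitivity both pass to limits, so:
\begin{enumerate}
\item[(U)] If $Y^k\to Y$ and classes $C_k$ of $Y^k$ converge in the Hausdorff metric, then the limit is contained in a class of $Y$. That class is dissipative if the $C_k$ are.
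\end{enumerate}
We write $C(\sigma)$ for the class of a singularity $\sigma$, and $\sigma_Y$ for the continuation of $\sigma$. There is a residual set $\cR=-\cR$ of flows with the following known properties.
\begin{enumerate}
\item[(G1)] Critical orbits are hyperbolic (Kupka--Smale). A class containing a periodic orbit is the homoclinic class of that orbit \cite{BC}.
\item[(G2)] If $\sigma$ has index $2$ and $C(\sigma)$ is nontrivial, then $C(\sigma)$ is Lyapunov stable, so it contains $W^u(\sigma)$. Moreover $\omega(q)=C(\sigma)$ for all $q\in W^u(\sigma)\setminus\{\sigma\}$. (These are consequences of the connecting lemmas; see \cite[\S4]{MP}, \cite[\S2]{BGY} and \cite[\S3]{GY}.)
\item[(G3)] A dominated chain transitive set without singularities is hyperbolic \cite[Lemma 3.1]{BGY}.
\item[(G4)] A Lyapunov stable singular-hyperbolic class $C(\sigma)$ is an attractor \cite[Theorem D]{MP}; see also \cite[\S2.2]{CY2}.
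\end{enumerate}

We add two instances of Baire's theorem. Cover the flows with hyperbolic singularities by countably many open sets, on each of which the singularities have continuations. In each of these sets, and for each $\sigma$, consider the conditions
\begin{itemize}
\item $C(\sigma_Y)$ is nontrivial and dissipative;
\item $C(\sigma_Y)$ is partially hyperbolic for $Y$ (respectively, for $-Y$).
\end{itemize}
The first is closed, by (U) and because a nontrivial class leaves an isolating neighborhood of $\sigma_Y$. The second is open, by (U). The conditions ``$Y$ has at least $k$ sinks'' are open too. The boundaries of all these sets are nowhere dense, so we may assume:
\begin{enumerate}
\item[(G5)] Each of these conditions holds either for all flows near $X\in\cR$ or for none of them.
\end{enumerate}
Let $\mathcal B$ be the family of finite unions of elements of a countable basis of $M$. For $V\in\mathcal B$, let $m_V(Y)$ be the measure of the set of points whose forward $Y$-orbit meets $V$. This function is lower semicontinuous, so we may also assume:
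\begin{enumerate}
\item[(G6)] Each $m_V$ is continuous at each $X\in\cR$.
\end{enumerate}

\emph{For the rest of the paper, $X\in\cR$ is a fixed flow with finitely many sinks.} The first lemma is Ma\~n\'e's argument \cite{Ma}.

\begin{lemma}\label{uniform}
There are an open neighborhood $\cU$ of $X$ and $\delta,T>0$ with the following property. Call a periodic orbit of a flow in $\cU$ \emph{good} if its period is at least $T$ and its mean divergence is at most $\delta$. Then every good orbit is $T$-dominated and has a Lyapunov exponent at least $\delta$.
\end{lemma}

\begin{proof}
By (G5), the sinks of the flows in some neighborhood $\cU'$ of $X$ are the continuations of those of $X$. So their periods are less than some $T_0$.

We use two results from \cite{BGV}, in which perturbations of $P_t$ are measured on time steps of length between $1$ and $2$. The first is Franks' lemma for flows. There are $\epsilon>0$ and $\cU$ such that any $\epsilon$-perturbation of $P_t$ along a periodic orbit of a flow in $\cU$ is realized, on the same orbit, by a flow in $\cU'$. The second says that for each $\delta>0$ there is $T$ with this property: along an orbit of period at least $T$ that is not $T$-dominated, some $\delta$-perturbation makes the two multipliers equal in modulus.

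Take $\delta\ll\epsilon$ and $T>T_0$. The sum of the two exponents of $P_t$ is the mean divergence, and a $\delta$-perturbation changes it by $O(\delta)$. So, if either conclusion failed for a good orbit, both exponents would be at most $O(\delta)$ after a $\delta$-perturbation. Composing with homotheties, within the allowance $\epsilon$, we would make both negative. This would give a flow in $\cU'$ with a sink of period greater than $T_0$.
\end{proof}

Next we record what the connecting lemma gives at a singularity. We use it in the following form \cite{H,WX}. Given a regular nonperiodic point $w$ of $Z$ and a neighborhood of $Z$, there is $\ell>0$ such that, for each neighborhood $\Delta$ of $Z_{[0,\ell]}(w)$, there is a neighborhood $U$ of $w$ with this property. If $p,p'\notin\Delta$, and the forward orbit of $p$ and the backward orbit of $p'$ both meet $U$, then some flow in the given neighborhood, equal to $Z$ outside $\Delta$, has $p'$ on the forward orbit of $p$.

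\begin{lemma}\label{loops}
Let $Z\in\cR$, and let $\sigma$ be a singularity of index $2$ with nontrivial class $C$.
\begin{enumerate}
\item[(a)] For each $q\in W^u(\sigma)\setminus\{\sigma\}$ there are $Y^k\to Z$ with periodic orbits that accumulate on $q$, whose periods tend to infinity, and whose measures converge to the Dirac measure at $\sigma$.
\item[(b)] Suppose that $\sigma$ has real eigenvalues $\lambda_s<\lambda_c<0<\lambda_u$ but is not admissible. Then there are $Y^k\to Z$ and $v_k\in W^u(\sigma_{Y^k})$ such that the lines $\RR Y^k(v_k)$ converge to a line $L\subset E^{ss}\oplus E^u$ at $\sigma$, different from $E^{ss}$ and $E^u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a regular point $w\in C\cap W^s(\sigma)$. In case (b), take it in $W^{ss}(\sigma)$ and let $q$ be any point of $W^u(\sigma)\setminus\{\sigma\}$. By (G2), $w\in\omega(q)$, and $w$ is not on the orbit of $q$. Apply the connecting lemma with $p=q$ and $p'=Z_{\ell+1}(w)$, choosing $\Delta$ away from the backward orbit of $q$ and the forward orbit of $p'$. We get a flow $Y$, arbitrarily close to $Z$ and equal to it near $\sigma$, with a homoclinic loop of $\sigma$ through $q$ and $p'$.

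Fix a small flow box around $p'$ that meets the loop in a single segment. Given points of its entry and exit faces close to the loop, a $C^1$-small perturbation inside the box joins them by an orbit.

For (a), the Hartman--Grobman theorem gives $v_k\to\sigma$ whose backward and forward orbits follow the two ends of the loop. They reach the exit face and the entry face, respectively. Joining these points produces the periodic orbits.

For (b), take $v_k=\pm(1,0,1)/k$ in coordinates that diagonalize $DZ(\sigma)$, with the sign given by the branch of $W^{ss}(\sigma)$ containing $w$. The lines $\RR Z(v_k)$ converge to $L=\RR(\lambda_s,0,\lambda_u)$. By Lemma \ref{cone}, the backward orbit of $v_k$ reaches the exit face at a point tending to the loop. Join the entry point of the loop to this point.

In both cases we finish by letting $Y\to Z$ and taking a diagonal sequence.
\end{proof}

\begin{lemma}\label{dominated}
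Let $C$ be a nontrivial dissipative class of a flow $Z\in\cR\cap\cU$. Then $C$ is $T$-dominated. Moreover, for every ergodic measure on $C$, the sum of the two largest Lyapunov exponents is positive.
\end{lemma}

\begin{proof}
Let $\mu$ be an ergodic measure on $C$ with $\int\dv Z\,d\mu\le0$. If $\mu$ is not carried by a periodic orbit, it is a weak limit of measures on good orbits of flows $Y^k\to Z$. For regular $\mu$ this is the ergodic closing lemma \cite{Ma,W}, which says that an ergodic measure not carried by a critical orbit is a limit of measures on periodic orbits of flows converging to $Z$; the periods necessarily tend to infinity. For a singularity it is Lemma \ref{loops}(a), applied to $Z$ or $-Z$.

The sum of the two largest exponents of an ergodic measure $\nu$ of $Y$ is
$$
\inf_n\frac1n\int\log\|{\textstyle\bigwedge^2}DY_n\|\,d\nu ,
$$
which is upper semicontinuous in $(Y,\nu)$. By Lemma \ref{uniform}, it is at least $\delta$ for $\mu$. The sum is also positive for periodic orbits in $C$, which are saddles, and for measures with positive mean divergence. This proves the second assertion.

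By (D1), a regular point that is a limit of points on good orbits of flows $Y^k\to Z$ is $T$-dominated. It is enough to find a dense set of such points in $C$. Since $C$ is dissipative, a measure $\mu$ as above exists. There are three cases.

If $\mu$ is carried by a singularity, use Lemma \ref{loops}(a) and (G2), for $Z$ or $-Z$.

Suppose that $\mu$ is regular and $\supp\mu$ contains a singularity $\sigma$. Then $\supp\mu$ contains regular points of both $W^s(\sigma)$ and $W^u(\sigma)$. So $\supp\mu=C$ by (G2), and the good orbits approximating $\mu$ accumulate on every point of $C$.

Suppose that $\supp\mu$ has no singularity. It is either a periodic saddle, or dominated and hence hyperbolic by (G3). By shadowing, $C$ contains a periodic saddle $\gamma$ with mean divergence less than $\delta$. By (G1), the transverse homoclinic points of $\gamma$ are dense in $C$. Each of them is accumulated by long periodic orbits that spend nearly all their time close to $\gamma$, and these orbits are good.
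\end{proof}

\begin{proposition}\label{singular}
Let $C$ be a nontrivial dissipative class of $X$ containing a singularity. Then one of the following holds:
\begin{enumerate}
\item $C$ is a singular-hyperbolic attractor;
\item $C$ is partially hyperbolic for $-X$, and its singularities are admissible for $-X$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Admissibility.} Let $\sigma\in C$ have index $2$. By (G2), $E^u\in\widehat C$. Over this line $P_t$ is conjugate to the restriction of $DX_t(\sigma)$ to the stable plane. Domination thus forces real eigenvalues $\lambda_s<\lambda_c<0<\lambda_u$.

Suppose that $\sigma$ is not admissible, and take $Y^k$, $v_k$ and $L$ from Lemma \ref{loops}(b). Compact parts of unstable manifolds vary continuously with the flow, so we may take $Y^k\in\cR\cap\cU$. For large $k$, the class $C(\sigma_{Y^k})$ is nontrivial and dissipative by (G5). It contains $v_k$ by (G2), and it is $T$-dominated by Lemma \ref{dominated}. Hence $L$ is dominated for $X$.

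But $N_L$ is the sum of the lines $N'=(E^{ss}\oplus E^u)/L$ and $N''=(E^c\oplus L)/L$. The norm $\|P_t|N''\|$ is comparable to $e^{\lambda_ct}$ for all $t\in\RR$. The norm $\|P_t|N'\|$ is comparable to $e^{\lambda_st}$ as $t\to+\infty$, and to $e^{\lambda_ut}$ as $t\to-\infty$. So $N'$ is the slowest line in both directions of time, and (D1) gives $N^s_L=N'=N^u_L$, a contradiction.

Domination is unaffected by reversing time. The same argument therefore shows that singularities of index $1$ in $C$ are admissible for $-X$. The two indices cannot both occur. Indeed, $C$ would then be Lyapunov stable for $-X$ by (G2), so it would contain all of $W^s(\sigma)$ for $\sigma$ of index $2$, contrary to admissibility.

\smallskip
\emph{Partial hyperbolicity.} Suppose that the common index is $2$, and fix a singularity $\sigma\in C$. Choose $C^\infty$ flows $Y^k\to X$ with hyperbolic critical orbits and nonresonant singularities. By Sternberg's theorem \cite{St}, they are linear in smooth charts around their singularities. By (U), the classes $C_k=C(\sigma_{Y^k})$ accumulate only on $C$. So, for large $k$, their singularities are continuations of those of $C$. They are admissible, for otherwise $C$ would meet a fundamental domain of some $W^{ss}$.

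By Lemma \ref{cone}, the sets $\widehat C_k$ accumulate only on the union of $\widehat C$ with the lines contained in the planes $E^{cu}$ of the singularities of $C$. This compact invariant set is dominated, by Lemma \ref{dominated}, \eqref{atsing} and (D1). By (D2), $C_k$ is dominated for large $k$. Theorem B shows that $C_k$ is partially hyperbolic, and then so is $C$, by (G5).

If the common index is $1$, the same argument for $-X$ gives alternative (2). If it is $2$, let $E\oplus F$ be the splitting of $C$. The exponents on $F$ are the two largest, so their sum is positive for every ergodic measure, by Lemma \ref{dominated}. By (E), $C$ is singular-hyperbolic. By (G2) and (G4), it is an attractor.
\end{proof}

The remaining dissipative classes attract almost nothing. The density argument below is classical; compare \cite{AAPP}.

\begin{lemma}\label{escape}
Let $C$ be a dissipative class of $X$ that is not a hyperbolic or singular-hyperbolic attractor. Then $C$ has an open neighborhood $V$ such that, for every $C^2$ flow $Y$ close to $X$, the points whose forward $Y$-orbit stays in $V$ form a null set.
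\end{lemma}

\begin{proof}
If $C$ is a critical orbit, it is a saddle, and these points lie in a local stable manifold. Assume that $C$ is nontrivial. Then $C$ is partially hyperbolic for $-X$. This follows from Lemma \ref{dominated} and (G3) if $C$ has no singularity, and from Proposition \ref{singular} otherwise. So $X$ has a strong unstable line field on $C$, tangent to strong unstable curves $W^{uu}(x)$.

We claim that $\Lambda=\{x\in C:W^{uu}(x)\subset C\}$ is empty. This set is compact, invariant and saturated by strong unstable curves. By admissibility for $-X$, it contains no singularity. By (G3), the support of each ergodic measure on $\Lambda$ is hyperbolic, and it is of saddle type because $C$ is nontrivial. So $\Lambda$ is hyperbolic, by (E). A nonempty hyperbolic set that contains its unstable manifolds is attracting, since its local stable manifolds cover a neighborhood of it. A class meeting an attracting set is contained in it. Thus, if $\Lambda\neq\emptyset$, then $C=\Lambda$ is a hyperbolic attractor. This proves the claim.

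Choose $\epsilon,t_0>0$ and a narrow cone field around the strong unstable direction, defined on the $2\epsilon$-neighborhood of $C$, such that for $Y$ near $X$ the map $f=Y_{t_0}$ preserves the cones and expands their vectors by a factor at least $2$. Let $V$ be contained in the $\epsilon$-neighborhood of $C$, let $Y$ be $C^2$, and let $\Gamma$ be the compact set of points whose forward orbit stays in $\overline V$.

Suppose that $\Leb(\Gamma)>0$. By Fubini's theorem, there is a smooth arc $\gamma$ tangent to the cones on which $\Gamma$ has a density point $x$. For large $n$, let $\gamma_n\subset f^n(\gamma)$ be the arc of length $2\epsilon$ centered at $f^n(x)$. The arcs $f^{-j}(\gamma_n)$, $0\le j\le n$, are tangent to the cones and have length at most $2^{1-j}\epsilon$. Their curvature is bounded independently of $j$ and $n$, by domination and expansion \cite[\S2]{ABV}. So $f^{-n}$ has uniformly bounded distortion on $\gamma_n$. As $f(\Gamma)\subset\Gamma$, the proportion of $\Gamma$ in $\gamma_n$ tends to $1$. A limit of the $\gamma_n$ is then an arc of length $2\epsilon$, tangent to the cones and contained in $\Gamma$.

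If the lemma were false, we would have such arcs for $Y\to X$ and $V$ shrinking to $C$. In the limit, $C$ would contain a nondegenerate Lipschitz arc tangent to the cones. By the graph transform, the forward iterates of this arc accumulate on $W^{uu}(y)$ for each $y$ in the $\omega$-limit set of its midpoint. This contradicts $\Lambda=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem A]
For any flow $Y$ and almost every $x$, the set $\omega_Y(x)$ lies in a dissipative class. Indeed, $\int|\det DY_n|\,d\Leb=1$, so Fatou's lemma gives $\liminf_n|\det DY_n(x)|<\infty$ almost everywhere. By Liouville's formula,
$$
\liminf_{n\to\infty}\frac1n\int_0^n\dv Y(Y_tx)\,dt\le0 .
$$
Hence some limit of the empirical measures of $x$ has nonpositive mean divergence. It is carried by $\omega_Y(x)$, which is chain transitive.

To each dissipative class $C$ of $X$ we attach an open neighborhood $V_C$. If $C$ is a hyperbolic or singular-hyperbolic attractor, we take $V_C\in\mathcal B$ inside its basin. Otherwise we take the neighborhood given by Lemma \ref{escape}.

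By (U), the nonempty compact subsets of the dissipative classes of $X$ form a compact family in the Hausdorff metric. So there are finitely many classes $C_1,\dots,C_m$ such that each member of the family lies in some $V_{C_i}$. By (U) again, every dissipative class of a flow close to $X$ lies in some $V_{C_i}$. Let $C_1,\dots,C_d$ be those among the $C_i$ that are hyperbolic or singular-hyperbolic attractors, and put $V=V_{C_1}\cup\dots\cup V_{C_d}$.

Let $Y$ be a $C^2$ flow close to $X$. Almost every forward $Y$-orbit eventually stays in some $V_{C_i}$. By Lemma \ref{escape}, the points for which this happens with $i>d$ form a null set. Therefore $m_V(Y)=1$. Letting $Y\to X$ and using (G6), we get $m_V(X)=1$. Since $V$ is contained in the union of the basins of $C_1,\dots,C_d$, this union has full measure.
\end{proof}

\end{document}
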